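\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{question}[prop]{Question}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{notation}[prop]{Notation}
\newtheorem{remark}[prop]{Remark}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\gC}{\Gamma}
\newcommand{\gvp}{\varphi}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\numberwithin{equation}{section}

\begin{document}
\title[Finite localizations of finite $p$-groups]
{Finite non-nilpotent localizations of finite $p$-groups}
\author{Claude}
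\date{Autonomous unpublished manuscript}

\begin{abstract}
A homomorphism $\gvp\colon\gC\to G$ is local if every homomorphism
$\gC\to G$ factors through $\gvp$ in exactly one way. Farjoun asked whether
$G$ must then be nilpotent if $\gC$ is. Ivanov and Kadantsev recently gave
counterexamples with $G$ infinite and $\gC$ of odd order, and left open
the case where $G$ is finite and the case where $\gC$ is a $2$-group.

We settle both cases. For every prime $p$ we construct a local embedding of a
finite $p$-group of class $4$ and derived length $3$ into a finite solvable
group of Fitting length $3$. None of these three numbers can be lowered in a
finite counterexample. We also show that a single finite $p$-group can have
infinitely many finite localizations, all containing a prescribed finite group.
The target is obtained by transporting the normal structure of the Frattini
subgroup of $\gC$ along a universal map, and then taking a normal closure.
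\end{abstract}

\maketitle

\section{Introduction and main results}\label{sect intro}

\noindent
Abelianization, rationalization and many other constructions of group theory
are idempotent functors. The question of which properties of a group survive
all such functors can be phrased in terms of a single homomorphism. In this
paper we answer it for nilpotency, within the class of finite groups.

\begin{Def}\label{def local}
A homomorphism $\gvp\colon\gC\to G$ is \emph{local} if the map
\[
\Hom(G,G)\to\Hom(\gC,G),\qquad F\mapsto F\circ\gvp,
\]
is bijective. In this case $G$ is called a \emph{localization} of $\gC$.
\end{Def}

\noindent
The local homomorphisms are precisely the coaugmentations $\gC\to\mathcal L\gC$
of idempotent functors $\mathcal L$ on the category of groups
(\cite[Lemma 2.1]{Cas}).

In the 1990s Farjoun asked whether a localization of a nilpotent group is
nilpotent, and whether a local homomorphism from a finite $p$-group is
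surjective. Nilpotency of class at most $2$ is preserved (\cite{L}), and both
answers are positive for right exact functors (\cite{AIP}). Aschbacher studied
the problem for finite targets. We quote his result as it is stated in
\cite{IK}; it is needed only to see that our examples are optimal.

\begin{thm}[Aschbacher, \cite{A2}]\label{thm Asch}
Let $\gvp\colon\gC\to G$ be local, where $\gC$ is a finite $p$-group and $G$ is
finite. If $\gC$ has class at most $3$, or is metabelian, then $\gvp$ is
surjective.
\end{thm}

In October 2026 Ivanov and Kadantsev \cite{IK} answered Farjoun's questions
negatively. For each odd $p$ they embed a group of order $p^6$ locally in an
\emph{infinite} non-nilpotent group. That group is built from a torsion-free
simple group supplied by Obraztsov's embedding theorems, and the method requires
$p$ to be odd. They list two problems as remaining open
(\cite[Questions 3 and 4]{IK}):
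\begin{itemize}
\item[(a)] If $\gC\to G$ is a local homomorphism of \emph{finite} groups and
$\gC$ is nilpotent, is $G$ nilpotent?
\item[(b)] Is every localization of a finite $2$-group nilpotent?
\end{itemize}
We show that the answer to both is no.

\subsection*{An outline of the paper}
Our construction is related to an idea of Farjoun and Segev \cite{FS}: the normality of a
subgroup is a structure, namely an action compatible with a map, and this
structure is inherited by universal constructions. In our case the subgroup is the Frattini
subgroup $A$ of a suitable $p$-group $\gC$.

In \S\ref{sect Gamma} we construct $\gC$ together with a non-abelian normal
subgroup $M\le A$, such that every homomorphism $\gC\to\gC/M$ either has kernel
$M$ or has its image in $A/M$. In \S\ref{sect G} we enlarge $M$ to a
non-nilpotent finite group $K$, and $A$ to an extension $X$ of $K$ by $A/M$.
The group $\gC$ does not act compatibly on $X$. It does act on the group $Y$
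obtained by taking one copy of $X$ for \emph{each} way of mapping the extension
$A$ to the extension $X$. This lets us glue $\gC$ and $Y$ along $A$, and $G$ is a
normal closure of $\gC$ inside the resulting group. In \S\ref{sect univ} we
prove that $\gC\to G$ is local, and in \S\ref{sect eg} we choose $K$.

Several ingredients are borrowed. A dichotomy for endomorphisms, combined with a
target glued from $\gC$ and a normal subgroup, is also the plan of \cite{IK},
where the gluing is traced to \cite{BF}. Replacing the kernel of an extension in
this way is the relative completion of Casacuberta and Descheemaeker \cite{CD}.
The control of endomorphisms of a group of class $2$ through its power map goes
back to Daues and Heineken \cite{DH}; see also Caranti \cite{Car}. The new points
are the group $\gC$, and the use of the finite group $Y$ in place of an infinite
rigid simple group.

\subsection*{Solvable localizations}
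Our first result, proved in \S\ref{sect eg}, answers (a) and (b) together.

\begin{thm}\label{thm solvable}
Let $p$ and $\ell$ be distinct primes. There exist a finite $p$-group $\gC$ of
class $4$ and derived length $3$, a finite non-nilpotent $\{p,\ell\}$-group $G$
of Fitting length $3$, and a local embedding $\gC\to G$.
\end{thm}

By Theorem \ref{thm Asch}, the class and the derived length of $\gC$ are the
least possible. So is the Fitting length of $G$, by the following elementary
fact (see Appendix \ref{app B}).

\begin{prop}\label{prop metanil}
Let $\gvp\colon\gC\to G$ be local, where $\gC$ is a finite $p$-group and $G$ is a
finite solvable group of Fitting length at most $2$. Then $\gvp$ is surjective.
\end{prop}

\subsection*{Many localizations of one group}
A positive answer to Farjoun's second question for finite targets would have
left a finite $p$-group with only finitely many finite localizations. This
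weaker statement fails too, and there is no restriction on the subgroups that
occur (see \S\ref{sect eg}).

\begin{thm}\label{thm many}
Let $p$ be a prime and let $S$ be a finite group. There exists a finite
$p$-group of class $4$ which embeds locally in infinitely many pairwise
non-isomorphic finite groups, each of which contains a copy of $S$.
\end{thm}

We have not tried to make $\gC$ small. For odd $p$ and $\ell=2$, the group in our
proof of Theorem \ref{thm solvable} has $92$ generators.

\begin{question}
Can a $2$-generator finite $p$-group have a finite non-nilpotent localization?
Can a finite $p$-group have infinitely many finite solvable localizations?
\end{question}

\section{Preliminaries: Normal structures and normal closures}\label{sect prel}

\noindent
We write maps on the left, and put $x^g=c_g(x)=g^{-1}xg$ and $[x,g]=x^{-1}x^g$.
The lower central series of a group $H$ is $H=\gamma_1(H)\ge\gamma_2(H)\ge\cdots$.
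For $H$ finite, $\Phi(H)$ is the Frattini subgroup, $|H|_p$ is the $p$-part of
$|H|$, and $O^p(H)$ is the least normal subgroup of $p$-power index. If
$O^p(H)=H$, then every nilpotent quotient of $H$ is a $p'$-group, and hence $H'$
contains every $p$-subgroup of $H$.

\begin{notation}\label{not Heis}
For a finite $\ff_p$-space $U$, let $E(U)$ be the Heisenberg group
$U\times U^*\times\ff_p$, with product
\[
(u,\lambda,\xi)(u',\lambda',\xi')=(u+u',\ \lambda+\lambda',\ \xi+\xi'+\lambda'(u)).
\]
The group $\GL(U)$ acts on it naturally, fixing the third coordinate. For
$k\ge1$ put $E_k=E(\ff_p^k)$. This group is extraspecial of order $p^{2k+1}$, so
its abelian subgroups have order at most $p^{k+1}$. We identify the centers of
all the $E_k$ with one group $Z\cong\ff_p$, and $\circ$ denotes the central
product over $Z$. Thus $E_{r+s}=E_r\circ E_s$.
\end{notation}

The first lemma transports a normal subgroup along a map.

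\begin{lemma}\label{lem glue}
Let $A\nsg\gC$, let $\varepsilon\colon A\to Y$ be an injective homomorphism, and
let $\gC$ act on $Y$ by automorphisms so that
\begin{itemize}
\item[(C1)] $\varepsilon(a)^g=\varepsilon(a^g)$, for all $a\in A$ and $g\in\gC$;
\item[(C2)] $y^a=y^{\varepsilon(a)}$, for all $a\in A$ and $y\in Y$.
\end{itemize}
Then there is a group $\widehat G$ containing $\gC$ and $Y$ such that
\begin{enumerate}
\item $Y\nsg\widehat G=\gC Y$ and $\gC\cap Y=A$, where $a$ is identified with
$\varepsilon(a)$, and the given action is conjugation;
\item homomorphisms $f\colon\gC\to H$ and $\tilde f\colon Y\to H$ have a common
extension to $\widehat G$, provided that they agree on $A$ and that
$\tilde f(y^g)=\tilde f(y)^{f(g)}$ for all $y\in Y$ and $g\in\gC$.
\end{enumerate}
\end{lemma}

The construction is well known (compare \cite{CD}), and we check it in
Appendix \ref{app A}.

\begin{remark}
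In the terminology of \cite[\S7]{FS}, condition (C1) says that the actions of $g$
on $A$ and on $Y$ form a compatible pair for the map $A\to Y\le\Aut(Y)\ltimes Y$.
Thus $\gC$ maps to the injective normalizer of that map. Condition (C2) is the
analogue of the second axiom for a normal map.
\end{remark}

The second lemma describes the normal closure $\gC[L,\gC]$ of a $p$-group $\gC$
acting on a direct power $L$.

\begin{lemma}\label{lem closure}
Let $K$ be a finite group with $O^p(K)=K$, and let $L=\prod_{i\in I}K_i$ be a
finite direct product of copies of $K$. Let a finite $p$-group $\gC$ act on $L$,
permuting the factors, and assume that no factor is $\gC$-invariant. Put
$N=[L,\gC]$, and let $N_i$ be the kernel of the projection $N\to K_i$. Then
\begin{enumerate}
\item $N$ projects onto every $K_i$, and $L'\le N$;
\item $[N,\gC]=N$;
\item $O^p(N)=N$;
\item $N_i/[N_i,N]$ is a $p'$-group.
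\end{enumerate}
\end{lemma}
\begin{proof}
Note that $L/\gamma_j(L)$ is a $p'$-group for every $j$.
\smallskip

\noindent
(1):\quad
Given $i$, choose $g\in\gC$ with $K_i^g\ne K_i$. For $x\in K_i$, the $i$-th
coordinate of $[x,g]$ is $x^{-1}$. So $N$ projects onto $K_i$. Since $N\nsg L$, we
get $N\ge[K_i,N]=K_i'$.
\smallskip

\noindent
(2):\quad
Put $T=[N,\gC]\nsg N$. Coprime action on $L/\gamma_3(L)$ gives $N=T\gamma_3(L)$
(\cite[(24.5)]{A1}). Taking $x\in K_i'\le N$ in the argument for (1), we see that
the projection of $T$ to $K_i$ contains $K_i'$. These two facts and (1) show that
$T$ projects onto $K_i$. Hence $T\ge[K_i',T]=\gamma_3(K_i)$ for all $i$, and so
$T=N$.
\smallskip

\noindent
(3):\quad
By (1) and induction, $\gamma_j(N)\ge\gamma_{j+1}(K_i)$ for all $i$ and $j$. So
every nilpotent quotient of $N$ is a quotient of one of the $p'$-groups
$N/\gamma_{j+1}(L)$.
\smallskip

\noindent
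(4):\quad
We have $N_i\le\prod_{j\ne i}K_j$, and $[N_i,N]\ge[K_j',N]=\gamma_3(K_j)$ for
$j\ne i$.
\end{proof}

\section{The $p$-group $\gC$}\label{sect Gamma}

\noindent
In this section we fix a prime $p$ and integers $r,s\ge1$, and we prove:

\begin{thm}\label{thm Gamma}
There exist finite $p$-groups $\gC=\gC(p,r,s)$ and $R$, and a surjection
$\pi\colon\gC\to R$, with the following properties. Put $M=\ker\pi$ and
$A=\Phi(\gC)$.
\begin{enumerate}
\item $M\le\gC'$, and hence $A=\pi^{-1}(\Phi(R))$.
\item $Z(M)=\gamma_3(\gC)$ has index $p^{2r}$ in $M$, and $A'=M'=\gamma_4(\gC)$
has order $p$. In particular $\gC$ has class $4$ and derived length $3$.
\item There is a surjective homomorphism $\kappa\colon A\to E_r\circ E_s$ with
$\kappa(M)=E_r$. For each $1\ne a\in M\cap\ker\kappa$ there is a homomorphism
$\chi\colon A\to Z$ with $\chi(a)\ne1$.
\item If $Q$ is a finite $p$-group with $|Q:Z(Q)|<p^{3s}$, then every
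homomorphism $\gC\to Q$ is trivial on $M$.
\item Every homomorphism $\gC\to R$ either has its image in $\Phi(R)$, or equals
$\alpha\circ\pi$ for some $\alpha\in\Aut(R)$.
\end{enumerate}
\end{thm}

The group $\gC$ will be a subdirect product of a unitriangular group $B$ of class
$4$ and a group $R$ of class $2$ with few endomorphisms.

\subsection*{The group $B$}
Put $n=3s$. Take disjoint sets $\Omega_0,\dots,\Omega_4$ and a subset
$\Lambda\subseteq\Omega_2$, with
\[
\Omega_0=\{*\},\quad |\Omega_1|=|\Omega_3|=n,\quad |\Omega_2|=r+s,\quad
\Omega_4=\{\infty\},\quad|\Lambda|=r.
\]
We consider matrices over $\ff_p$ indexed by the union of the $\Omega_i$. A
position $(a,b)\in\Omega_i\times\Omega_j$ has \emph{level} $j-i$. Let $J$ be the
span of the matrix units $e_{ab}$ of positive level, and for these positions put
$t_{ab}=1+e_{ab}$. Then $J^k$ is spanned by the matrix units of level at least
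$k$, and $J^5=0$. Let
\[
B=1+J,\qquad B_k=1+J^k.
\]
We have $t_{ab}^p=1$, $[t_{ab},t_{bc}]=t_{ac}$, and $[t_{ab},t_{b'c}]=1$ when
$b\ne b'$ and $a\ne c$. It follows that $B$ is generated by the $t_{ab}$ of level
one, that $\gamma_k(B)=B_k$, and that $\Phi(B)=B_2$. Let $m=2n(r+s+1)$ be the
number of positions of level one.

For $u,v\in J^2$ we have
\begin{equation}\label{eq B2}
(1+u)(1+v)=1+u+v+\Bigl(\sum_{k\in\Omega_2}u_{*k}v_{k\infty}\Bigr)e_{*\infty}.
\end{equation}

\subsection*{The group $R$}
The group $R$ has generators $w,x_0,x_1,\dots,x_m$. We fix a bijection between
$\{x_1,\dots,x_m\}$ and the positions of level one, and write $x_{ab}$ for the
generator attached to $(a,b)$. The relations are:
\begin{itemize}
\item[(R1)] all commutators are central and have order dividing $p$;
\smallskip
\item[(R2)] $[x_{*a},x_{a'k}]=[x_{kb},x_{b'\infty}]=1$, for $a,a'\in\Omega_1$,
$b,b'\in\Omega_3$ and $k\in\Lambda$;
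\smallskip
\item[(R3)] $w^{p^2}=[x_1,x_0]$, and $x_i^{p^2}=[x_{i+1},w]$ for $0\le i\le m$,
where $x_{m+1}=x_0$.
\end{itemize}
The following routine lemma is proved in Appendix \ref{app A}.

\begin{lemma}\label{lem R}
\begin{enumerate}
\item $R$ is a finite $p$-group, $\Phi(R)\le Z(R)$, and the generators form a
basis of $V=R/\Phi(R)$.
\item Commutation identifies $R'$ with the quotient of $\bigwedge^2V$ by the span
of the elements $x\wedge x'$, where $[x,x']$ occurs in \textup{(R2)}.
\item $R$ is a subdirect product of groups $Q$ with $|Q:Z(Q)|\le p^2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem End R}
Every endomorphism $\alpha$ of $R$ is an automorphism or has its image in
$\Phi(R)$.
\end{lemma}
\begin{proof}
Since $p$ divides $\binom{p^2}{2}$, also for $p=2$, relation (R1) shows that
$x\mapsto x^{p^2}$ is an endomorphism of $R$. By (R3) its image lies in the
elementary abelian group $R'$. So it induces a linear map $\sigma\colon V\to R'$.

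For $x\in\{w,x_0\}$, let $x^*$ be the corresponding coordinate function on $V$,
and put
\[
\partial_x(v\wedge v')=x^*(v')\,v-x^*(v)\,v'.
\]
Neither $w$ nor $x_0$ occurs in (R2). So by Lemma \ref{lem R}(2) this defines a
linear map $\partial_x\colon R'\to V$.

Let $W$ be the image of $\alpha(R)$ in $V$. For $x\in R$ we have
$\alpha(x)^{p^2}\in\alpha(R')=\alpha(R)'$. Hence $\sigma(W)$ lies in the image of
$\bigwedge^2W$, and so $W$ is invariant under $T_1=\partial_w\sigma$ and
$T_2=\partial_{x_0}\sigma$. By (R3),
\begin{gather*}
T_1(x_i)=x_{i+1}\quad(0\le i\le m),\qquad T_1(w)=0,\\
T_2(x_i)=0\quad(0\le i<m),\qquad T_2(x_m)=-w,\qquad T_2(w)=x_1.
\end{gather*}
Suppose that $0\ne v\in W$. If $v$ is not a multiple of $w$, then for some
$j\ge1$ the vector $T_1^j(v)$ has non-zero $x_m$-coordinate, and its
$w$-coordinate is zero. Then $T_2T_1^j(v)$ is a non-zero multiple of $w$. So in
either case $w\in W$. Applying $T_2$, and then the powers of $T_1$, gives $W=V$.
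Thus $W=0$, or $\alpha$ is surjective and hence bijective.
\end{proof}

\subsection*{The subdirect product}
Let $\gC\le R\times B$ be generated by
\[
(w,1),\qquad(x_0,1),\qquad(x_{ab},t_{ab})\quad\text{for $(a,b)$ of level one}.
\]
The projections $\pi\colon\gC\to R$ and $\rho\colon\gC\to B$ are surjective. We
identify $1\times B$ with $B$. Then $M=\ker\pi$ is a subgroup of $B$, and a
subgroup of $M$ is normal in $\gC$ if and only if it is normal in $B$.

\begin{lemma}\label{lem M}
\begin{enumerate}
\item $M$ is the normal closure in $\gC$ of the elements $t_{*k}$ and
$t_{k\infty}$, for $k\in\Lambda$.
\item $M$ consists of the elements of $B_2$ whose entries of level two vanish
outside the positions $(*,k)$ and $(k,\infty)$, for $k\in\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $M$ is the normal closure in $B$ of the values taken by the relators of
$R$ under the substitution $x_{ab}\mapsto t_{ab}$, $x_0\mapsto1$, $w\mapsto1$. The
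relators (R3) take the value $1$. The non-trivial values of the relators (R2) are
exactly the elements listed in (1). The values of the relators (R1) lie in $B_3$,
because $\gamma_3(B)=B_3$ and $B_2/B_3$ has exponent $p$.

For $k\in\Lambda$, $a\in\Omega_1$ and $b\in\Omega_3$ we have
\[
t_{*b}=[t_{*k},t_{kb}],\qquad t_{a\infty}=[t_{ak},t_{k\infty}],\qquad
t_{*\infty}=[t_{*k},t_{k\infty}].
\]
So the normal closure of the listed elements contains $B_3$, which gives (1).
Part (2) follows, since $B_2/B_3$ is central in $B/B_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm Gamma}]
Let $t$ be one of the elements in Lemma \ref{lem M}(1). There are
$g_1,\dots,g_n,h_1,\dots,h_n\in\gC$ with
\begin{equation}\label{eq pairs}
[g_i,h_i]=t,\qquad[g_i,h_j]=1\quad\text{for }i\ne j.
\end{equation}
Indeed, by (R2), for $t=t_{*k}$ we may take the elements $(x_{*a},t_{*a})$ and
$(x_{ak},t_{ak})$, with $a\in\Omega_1$. For $t=t_{k\infty}$ we may take
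$(x_{kb},t_{kb})$ and $(x_{b\infty},t_{b\infty})$, with $b\in\Omega_3$.
\smallskip

\noindent
(1):\quad
This follows from \eqref{eq pairs} and Lemma \ref{lem M}(1).
\smallskip

\noindent
(2):\quad
Since $R$ has class $2$ and $\rho$ is onto, $\gamma_k(\gC)=B_k$ for $k\ge3$. Since
$\pi(A)=\Phi(R)$ is abelian and $\rho(A)=\Phi(B)=B_2$, we have $A'=B_2'$. By
\eqref{eq B2} and Lemma \ref{lem M}(2), the group $B_2'=M'=B_4$ has order $p$, and
$Z(M)=B_3$ has index $p^{2r}$ in $M$. As $M\le\gC'\le A$, also $\gC''=B_4$.
\smallskip

\noindent
(3):\quad
For $a\in A$ with $\rho(a)=1+u$, put
\[
\kappa(a)=\bigl((u_{*k})_{k\in\Omega_2},\ (u_{k\infty})_{k\in\Omega_2},\
u_{*\infty}\bigr).
\]
By \eqref{eq B2} this is a homomorphism onto $E_{r+s}=E_r\circ E_s$, where $E_r$
corresponds to the coordinates in $\Lambda$. Lemma \ref{lem M}(2) gives
$\kappa(M)=E_r$. If $1\ne a\in M\cap\ker\kappa$, then $u$ has a non-zero entry in a
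position other than $(*,\infty)$. By \eqref{eq B2}, reading off that entry is a
homomorphism $A\to\ff_p$.
\smallskip

\noindent
(4):\quad
Suppose that $\theta\colon\gC\to Q$ is non-trivial on $M$. Then $\theta(t)\ne1$ for
some $t$ as above. Put $Q_i=\langle Z(Q),\theta(g_1),\dots,\theta(g_i)\rangle$. By
\eqref{eq pairs}, the element $\theta(h_i)$ centralizes $Q_{i-1}$ but not $Q_i$.
So $Z(Q)=Q_0<Q_1<\dots<Q_n$, and $|Q:Z(Q)|\ge p^n=p^{3s}$.
\smallskip

\noindent
(5):\quad
By (4) and Lemma \ref{lem R}(3), every homomorphism $\gC\to R$ is trivial on $M$.
So it has the form $\alpha\circ\pi$, and Lemma \ref{lem End R} applies.
\end{proof}

\section{The construction of the target}\label{sect G}

\begin{Def}\label{def adm}
A finite group $K$ containing $E_r$ is \emph{$(p,r)$-admissible} if
\begin{itemize}
\item[(K1)] $O^p(K)=K$, $Z(K)=Z$, and every non-trivial normal subgroup of $K$
contains $Z$;
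\smallskip
\item[(K2)] whenever $Q\le K$ is a $p$-subgroup with $|Q'|=p$ and
$|Q:Z(Q)|=p^{2r}$, the identity is the only automorphism of $K$ that fixes $Q$
pointwise;
\smallskip
\item[(K3)] $K$ has a normal Sylow $p$-subgroup, or $K$ is quasisimple.
\end{itemize}
\end{Def}

\noindent
Note that $C_K(Q)=Z$ for every $Q$ as in (K2). In this section and the next, $K$
is a $(p,r)$-admissible group, $s$ is an integer with
\begin{equation}\label{eq s}
|K|_p\le p^s,
\end{equation}
and $\gC,R,\pi,M,A,\kappa$ are as in Theorem \ref{thm Gamma}.

\subsection*{The extension $X$}
Consider the homomorphism
\[
\psi_0=(\kappa,\pi|_A)\colon A\to(K\circ E_s)\times\Phi(R).
\]
We regard $K$ as the normal subgroup $K\times1$ of the right hand side, so that
$\psi_0^{-1}(K)=M$. Put
\[
X=K\psi_0(A),\qquad\Sigma=\{\psi\in\Hom(A,X)\mid\psi^{-1}(K)=M\}.
\]
Then $\psi_0\in\Sigma$ and $X/K\cong A/M$. The subgroup $Z$ is central in $X$, and
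$K=O^p(X)$ is characteristic in $X$. So $\Aut(X)$ acts on $\Sigma$ by
$\psi\mapsto\beta\circ\psi$. This action commutes with the action
$\psi\mapsto\psi\circ c_g$ of $\gC$.

\begin{lemma}\label{lem Sigma}
Let $\psi\in\Sigma$. Then
\begin{enumerate}
\item every homomorphism $\gC\to X$ is trivial on $M$;
\item $X=K\psi(A)$, the group $Q=\psi(M)$ is as in \textup{(K2)}, and
$\psi(M')=\psi(Z(M))=Z$;
\item $\Aut(X)$ acts freely on $\Sigma$;
\item no orbit of $\Aut(X)$ on $\Sigma$ is $\gC$-invariant;
\item the kernels of the members of $\Sigma$ have trivial intersection.
\end{enumerate}
\end{lemma}
\begin{proof}
(1):\quad
The subgroup $Z\times\Phi(R)$ is central in $(K\circ E_s)\times\Phi(R)$. By
\eqref{eq s}, the $p$-part of its index is at most $p^{s-1}p^{2s}$. Hence the
center of any $p$-subgroup of $X$ has index less than $p^{3s}$ in that subgroup,
and Theorem \ref{thm Gamma}(4) applies.
\smallskip

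\noindent
(2):\quad
The map $A/M\to X/K$ induced by $\psi$ is injective, and hence bijective. So
$X=K\psi(A)$.

Suppose that $\psi(A)$ is abelian. Let $T$ be the product of $Z$ and the
projection of $\psi(A)$ to $K\circ E_s$. This is an abelian $p$-group. Since
$\kappa$ is surjective, $X$ projects onto $K\circ E_s$, and so $KT=K\circ E_s$.
Therefore
\[
|T|=|T\cap K|\cdot p^{2s}\ge p^{2s+1}.
\]
The group $T/(T\cap E_s)$ embeds in $K/Z$, so its order is at most $p^{s-1}$. Thus
$T\cap E_s$ is an abelian subgroup of $E_s$ of order at least $p^{s+2}$, which is
impossible.

Hence $\psi$ is injective on the group $A'=M'$ of order $p$. So $|Q'|=p$, and for
$a\in M$ we have $\psi(a)\in Z(Q)$ if and only if $a\in Z(M)$. It follows that
$|Q:Z(Q)|=|M:Z(M)|=p^{2r}$. Finally,
$1\ne\psi(M')\le\psi(Z(M))\le C_K(Q)=Z$.
\smallskip

\noindent
(3):\quad
If $\beta\circ\psi=\psi$, then $\beta$ fixes $\psi(A)$ pointwise. By (2) and (K2)
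it also fixes $K$ pointwise. So $\beta=1$.
\smallskip

\noindent
(4):\quad
If the orbit of $\psi$ is $\gC$-invariant, then $\ker\psi\nsg\gC$. By (2), the
image of $\gamma_3(\gC)=Z(M)$ in $\gC/\ker\psi$ is then a normal subgroup of order
$p$, so it is central. Hence $M'=\gamma_4(\gC)\le\ker\psi$, contrary to (2).
\smallskip

\noindent
(5):\quad
For $\chi\in\Hom(A,Z)$, the pointwise product $\psi_0\chi$ belongs to $\Sigma$. So
an element of the intersection lies in $\ker\psi_0=M\cap\ker\kappa$ and is killed
by every $\chi$. It is trivial by Theorem \ref{thm Gamma}(3).
\end{proof}

\subsection*{The groups $Y$ and $G$}
Let $Y$ be the finite group of equivariant functions
\[
Y=\{y\colon\Sigma\to X\mid y(\beta\circ\psi)=\beta(y(\psi))
\text{ for all }\beta\in\Aut(X),\ \psi\in\Sigma\},
\]
with pointwise multiplication. For $\psi\in\Sigma$, let $\ev_\psi\colon Y\to X$ be
evaluation at $\psi$. Thus
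\begin{equation}\label{eq ev}
\ev_{\beta\circ\psi}=\beta\circ\ev_\psi\qquad\text{for }\beta\in\Aut(X).
\end{equation}
Define a homomorphism $\varepsilon\colon A\to Y$, and a right action of $\gC$ on
$Y$, by
\[
\varepsilon(a)(\psi)=\psi(a),\qquad y^g(\psi)=y(\psi\circ c_g).
\]
By Lemma \ref{lem Sigma}(5), $\varepsilon$ is injective. Condition (C1) holds
because $\varepsilon(a)^g(\psi)=\psi(a^g)$. Condition (C2) holds because, for
$a\in A$,
\[
y^a(\psi)=y(\psi\circ c_a)=y(c_{\psi(a)}\circ\psi)=y(\psi)^{\psi(a)}.
\]
Let $\widehat G=\gC Y$ be the group of Lemma \ref{lem glue}. From now on $A$ is a
subgroup of $Y$, and $\ev_\psi|_A=\psi$.

Let $L\nsg\widehat G$ consist of the functions in $Y$ with values in $K$. Let $I$
be the set of orbits of $\Aut(X)$ on $\Sigma$, and for $i\in I$ let $K_i\le L$
consist of the functions that equal $1$ outside $i$. Then $L=\prod_{i\in I}K_i$.
By Lemma \ref{lem Sigma}(3), $\ev_\psi\colon K_i\to K$ is an isomorphism for every
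$\psi\in i$. The group $\gC$ permutes the $K_i$, and by Lemma \ref{lem Sigma}(4)
none of them is $\gC$-invariant. So Lemma \ref{lem closure} applies. We put
\[
N=[L,\gC],\qquad G=\gC N,\qquad G_0=G\cap Y=AN.
\]
Thus $G$ is the normal closure of $\gC$ in $\gC L$.

\begin{lemma}\label{lem G}
\begin{enumerate}
\item $\gC\cap N=M$. Hence $\pi$ extends to a surjection $\bar\pi\colon G\to R$
with kernel $N$, and $G_0=\bar\pi^{-1}(\Phi(R))$.
\item $N=O^p(G)$, so every endomorphism of $G$ maps $N$ into $N$.
\item $G$ is generated by the $G$-conjugates of $\gC$.
\item For $\psi\in\Sigma$ we have $\ev_\psi(N)=K$, $\ev_\psi(G_0)=X$ and
$G_0\cap\ev_\psi^{-1}(K)=N$.
\item For $h\in\widehat G$ and $\psi\in\Sigma$ there is $\psi'\in\Sigma$ such that
$\ev_\psi(y^h)=\ev_{\psi'}(y)$ for all $y\in Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the definition of $\Sigma$ we have $\gC\cap L=A\cap L=M$. Being a $p$-subgroup
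of $L$, the group $M$ lies in $L'\le N$. This gives (1). Parts (2) and (3) follow
from Lemma \ref{lem closure}(3) and Lemma \ref{lem closure}(2), respectively.

By Lemma \ref{lem closure}(1), $\ev_\psi(N)=K$, and so
$\ev_\psi(G_0)=\psi(A)K=X$. For $a\in A$ and $y\in N$, we have $\ev_\psi(ay)\in K$
if and only if $a\in M$. This gives (4).

In (5) we may take $\psi'=\psi\circ c_h$ if $h\in\gC$, and
$\psi'=c_{h(\psi)}\circ\psi$ if $h\in Y$. The general case follows because
$\widehat G=\gC Y$.
\end{proof}

\section{The universality of $\gC\to G$}\label{sect univ}

\noindent
Both theorems announced in the introduction will be deduced from the following
one.

\begin{thm}\label{thm main}
Let $K$ be $(p,r)$-admissible with $|K|_p\le p^s$, and let $\gC=\gC(p,r,s)$. Then
the inclusion of $\gC$ in the finite group $G$ of \S\ref{sect G} is local. The
subgroup $O^p(G)$ is a subdirect product of a non-empty family of copies of $K$,
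and it is their full direct product if $K$ is perfect.
\end{thm}

We first show that each member of $\Sigma$ has only one extension to $G_0$.

\begin{lemma}\label{lem unique}
Let $\theta\colon G_0\to X$ be a homomorphism whose restriction $\psi'=\theta|_A$
belongs to $\Sigma$. Then $\theta=\ev_{\psi'}|_{G_0}$.
\end{lemma}
\begin{proof}
Since $O^p(N)=N$, we have $\theta(N)\le K$. Put $Z_i=Z(K_i)\le N$. By
Lemma \ref{lem Sigma}(2), $M'\le\prod_iZ_i$ and $\theta(M')\ne1$. So
$\theta(Z_i)\ne1$ for some $i$. Fix such an $i$, and fix $\psi\in i$.

Let $E\le K_i$ be the subgroup that $\ev_\psi$ maps onto $E_r$. Then
$E\le K_i'\le N$. As $\theta$ is injective on $Z(E)=Z_i$, it is injective on $E$.
Hence $\theta(E)$ is as in (K2), and $C_K(\theta(E))=Z$.

By Lemma \ref{lem G}(4), the kernel of $\ev_\psi|_{G_0}$ is the subgroup $N_i$ of
Lemma \ref{lem closure}. It centralizes $E$, so $\theta(N_i)\le Z$. Since $Z$ is
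central in $X$, the map $\theta$ is trivial on $[N_i,N]$. Now
Lemma \ref{lem closure}(4) gives $\theta(N_i)=1$. Therefore
$\theta=\beta\circ\ev_\psi|_{G_0}$ for some endomorphism $\beta$ of $X$.

We have $\beta(K)=\theta(N)\le K$ and $\beta(Z)=\theta(Z_i)\ne1$. By (K1), $\beta$
is injective on $K$, so $\beta(K)=K$. Thus $\beta(X)\ge K\psi'(A)=X$, and
$\beta\in\Aut(X)$. By \eqref{eq ev}, $\theta=\ev_{\beta\circ\psi}|_{G_0}$.
Restricting to $A$ gives $\beta\circ\psi=\psi'$.
\end{proof}

The next two propositions treat the two alternatives of
Theorem \ref{thm Gamma}(5).

\begin{prop}\label{prop small}
Let $f\colon\gC\to G$ be a homomorphism with $\bar\pi(f(\gC))\le\Phi(R)$. Then $f$
extends to a unique endomorphism of $G$.
\end{prop}
\begin{proof}
We have $f(\gC)\le G_0\le Y$. By Lemma \ref{lem Sigma}(1), every $\ev_\psi\circ f$
is trivial on $M$, and so $f(M)=1$. Write $f=\bar f\circ\pi$. Then
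$\bar f\circ\bar\pi$ extends $f$.

Let $F$ be any extension of $f$. As $G=\gC N$, it is enough to show that $F(N)=1$.
Since $F(N)\le N$, we have $F(G)\le G_0$. So for $\psi\in\Sigma$ we may form
$\theta=\ev_\psi\circ F\colon G\to X$, and we must show that $\theta(N)=1$. We
use (K3).

Suppose that $K$ has a normal Sylow $p$-subgroup. Then so do
$(K\circ E_s)\times\Phi(R)$ and its subgroup $X$. By Lemma \ref{lem G}(3),
$\theta(G)$ is generated by $p$-elements, so it is a $p$-group. Hence $\theta$ is
trivial on $O^p(G)=N$.

Suppose that $K$ is quasisimple. Then $N=L$. Since $\theta(M)=1$, the map $\theta$
is trivial on the normal subgroup $[M,K_i]$ of $K_i$, for each $i$. By
Lemma \ref{lem Sigma}(2), the projection of $M$ to $K_i$ is non-abelian, so it has
non-trivial image in the simple group $K_i/Z(K_i)$. Hence $[M,K_i]=K_i$, and
$\theta(N)=1$.
\end{proof}

\begin{prop}\label{prop large}
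Let $f\colon\gC\to G$ be a homomorphism with $\bar\pi\circ f=\alpha\circ\pi$, where
$\alpha\in\Aut(R)$. Then $f$ extends to a unique endomorphism of $G$.
\end{prop}
\begin{proof}
The hypothesis gives $f(A)\le G_0$ and $f^{-1}(N)=M$. So by Lemma \ref{lem G}(4)
we have a map
\[
f^\sharp\colon\Sigma\to\Sigma,\qquad f^\sharp(\psi)=\ev_\psi\circ f|_A.
\]
By \eqref{eq ev} it commutes with the action of $\Aut(X)$. Hence
$\tilde f(y)=y\circ f^\sharp$ defines an endomorphism $\tilde f$ of $Y$, and
$\tilde f(L)\le L$.

We check the conditions of Lemma \ref{lem glue}(2). For $a\in A$,
\[
\tilde f(a)(\psi)=f^\sharp(\psi)(a)=f(a)(\psi),
\]
so $\tilde f$ and $f$ agree on $A$. Let $g\in\gC$ and $\psi\in\Sigma$, and choose
$\psi'$ as in Lemma \ref{lem G}(5) for $h=f(g)$. For $a\in A$,
\[
f^\sharp(\psi)(a^g)=\ev_\psi\bigl(f(a)^{f(g)}\bigr)=\ev_{\psi'}(f(a))
=f^\sharp(\psi')(a).
\]
That is, $f^\sharp(\psi)\circ c_g=f^\sharp(\psi')$. Therefore, for $y\in Y$,
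\[
\tilde f(y^g)(\psi)=y\bigl(f^\sharp(\psi)\circ c_g\bigr)
=y\bigl(f^\sharp(\psi')\bigr)=\tilde f(y)(\psi')=\tilde f(y)^{f(g)}(\psi).
\]
So $f$ and $\tilde f$ extend to an endomorphism $\widehat F$ of $\widehat G$.
Modulo $N$ the group $G=\gC N$ centralizes $L$, and hence
\[
\widehat F(N)=[\tilde f(L),f(\gC)]\le[L,G]\le N.
\]
Thus $\widehat F$ restricts to an endomorphism of $G$ that extends $f$.

Let $F$ be any endomorphism of $G$ extending $f$. Then $F(N)\le N$, so
$F(G_0)\le G_0$. For $\psi\in\Sigma$, the homomorphism $\ev_\psi\circ F|_{G_0}$
restricts to $f^\sharp(\psi)$ on $A$. By Lemma \ref{lem unique},
$F(y)(\psi)=y(f^\sharp(\psi))$ for all $y\in G_0$. So $F$ is determined on $G_0$,
and hence on $G=\gC G_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $f\colon\gC\to G$ be a homomorphism. By Theorem \ref{thm Gamma}(5), applied to
$\bar\pi\circ f$, one of Propositions \ref{prop small} and \ref{prop large} applies
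to $f$. So the inclusion is local. The statement about $O^p(G)=N$ is
Lemma \ref{lem closure}(1); the set $I$ is non-empty because $\psi_0\in\Sigma$.
\end{proof}

\section{Examples of admissible groups}\label{sect eg}

\begin{example}\label{eg solvable}
Let $\ell\ne p$ be a prime and let $C$ be cyclic of order $\ell$. Let $U$ be a
non-trivial irreducible $\ff_pC$-module, of dimension $r$. We claim that
$K=E\rtimes C$, where $E=E(U)\cong E_r$, is $(p,r)$-admissible. Condition (K3) is
clear.

The group $C$ centralizes $Z$ and acts faithfully on $E/Z=U\oplus U^*$. So
$C_K(E)=Z(K)=Z$. A normal subgroup of $K$ that does not contain $Z$ meets $E$
trivially. It therefore lies in $C_K(E)=Z$, and is trivial. Since $[E/Z,C]=E/Z$
and $Z\le\Phi(E)$, we have $[E,C]=E$, and so $O^p(K)=K$. This proves (K1).

A subgroup $Q$ as in (K2) has order at least $p^{2r+1}$, so $Q=E$. Let
$\beta\in\Aut(K)$ fix $E$ pointwise. For $x\in K$, the elements $x$ and $\beta(x)$
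act on $E$ in the same way, so $\beta(x)x^{-1}\in Z$. Then
$x\mapsto\beta(x)x^{-1}$ is a homomorphism $K\to Z$, and it is trivial because
$O^p(K)=K$. This proves (K2).
\end{example}

\begin{proof}[Proof of Theorem \ref{thm solvable}]
Apply Theorem \ref{thm main} to Example \ref{eg solvable}, with $s=2r+1$. By
Theorem \ref{thm Gamma}(2), $\gC$ has class $4$ and derived length $3$. The group
$N=O^p(G)$ maps onto $K$, so $G$ is not nilpotent. Being a subgroup of a direct
power of $K$, the group $N$ has a normal Sylow $p$-subgroup $P$, and $N/P$ is an
elementary abelian $\ell$-group. The series $1\le P\le N\le G$ shows that $G$ is a
$\{p,\ell\}$-group of Fitting length at most $3$. By
Proposition \ref{prop metanil} the length is exactly $3$.
\end{proof}

For the second family we need the following standard facts (see
\cite[Table 2.1.C and Theorems 2.1.3 and 2.1.4]{KL}). The automorphisms are
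described there for the simple quotients; this suffices, as an automorphism of a
quasisimple group is determined by its effect modulo the center.

\begin{thm}\label{thm classical}
Let $q$ be an odd prime and let $d\ge16$.
\begin{enumerate}
\item $\SL_d(q)=\GL_d(q)'$ is quasisimple, of order
$q^{d(d-1)/2}\prod_{j=2}^d(q^j-1)$, and its center consists of $\gcd(d,q-1)$
scalars. Each of its automorphisms is conjugation by an element of $\GL_d(q)$,
possibly composed with the inverse transpose map.
\item For $d=2k$, the group $\Omega_d^+(q)=\mathrm O_d^+(q)'$ is quasisimple, of
order $\frac12q^{k(k-1)}(q^k-1)\prod_{j=1}^{k-1}(q^{2j}-1)$, and its center lies in
$\{\pm1\}$. Each of its automorphisms is conjugation by an element of $\GL_d(q)$.
\end{enumerate}
\end{thm}

\begin{example}\label{eg classical}
Let $r\ge4$ and $d=p^r$. Let $q$ be a prime, and put
\[
K=\begin{cases}
\SL_d(q),\ \text{ where }q\equiv1+p\pmod{p^2},&\text{if $p$ is odd},\\
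\Omega_d^+(q),\ \text{ where }q\equiv5\pmod 8,&\text{if $p=2$}.
\end{cases}
\]
We claim that $K$ is $(p,r)$-admissible, that it contains the alternating group of
degree $d$, and that $|K|_p$ does not depend on $q$.

The last claim follows from the order formulas. Indeed, under our congruences the
$p$-part of $q^j-1$ is the $p$-part of $j$, multiplied by $p$ if $p$ is odd and by
$4$ if $p=2$.

Let $U=\ff_p^r$, and let $\zeta\in\ff_q^\times$ have order $p$. The group $E(U)$
acts faithfully on the $\ff_q$-space with basis $(\delta_v)_{v\in U}$, by
\[
\delta_v\cdot(u,\lambda,\xi)=\zeta^{\xi+\lambda(v)}\delta_{v+u},
\]
and $Z$ acts by scalars. If $p$ is odd, put $H=\GL_d(q)$. If $p=2$, let $H$ be the
orthogonal group of the form for which this basis is orthonormal. The form has
plus type, since $d$ is even and $-1$ is a square in $\ff_q$. In both cases $K=H'$,
and $H$ contains $E(U)$ and all permutation matrices. So $K$ contains the
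alternating group. The permutation matrices given by $\GL(U)$ normalize $E(U)$ and
act on it naturally, so $E(U)=[E(U),\GL(U)]\le K$. By Theorem \ref{thm classical},
$K$ is quasisimple with center $Z$. This gives (K1) and (K3).

Let $Q$ be as in (K2). Over the algebraic closure of $\ff_q$, the natural module is
a faithful semisimple $Q$-module. So it has an irreducible summand on which the
central subgroup $Q'$ acts by non-trivial scalars. Each $x\in Q\smallsetminus Z(Q)$
is conjugate to all elements of $xQ'$, so the Brauer character of this summand
vanishes outside $Z(Q)$. As $q\ne p$, this is an ordinary irreducible character,
and hence its degree is $|Q:Z(Q)|^{1/2}=d$. Thus $Q$ is absolutely irreducible and
$Q'=Z$.

Let $\beta\in\Aut(K)$ fix $Q$ pointwise. If $p$ is odd, the inverse transpose map
acts non-trivially on $Z$. So in both cases Theorem \ref{thm classical} shows that
$\beta$ is conjugation by an element of $\GL_d(q)$. By Schur's lemma this element
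is a scalar, and $\beta=1$. This gives (K2).
\end{example}

\begin{proof}[Proof of Theorem \ref{thm many}]
Choose $r\ge4$ with $p^r\ge|S|+2$, so that $S$ embeds in the alternating group of
degree $p^r$. Let $p^s$ be the common value of $|K|_p$ for the groups $K$ of
Example \ref{eg classical}, and put $\gC=\gC(p,r,s)$. This group does not depend on
$q$. For each prime $q$ in the given congruence class, Theorem \ref{thm main}
provides a local embedding of $\gC$ in a finite group $G_q$ such that $O^p(G_q)$ is
a non-trivial direct power of $K$. So $G_q$ contains a copy of $S$, and $q$ divides
$|G_q|$. By Dirichlet's theorem there are infinitely many such $q$, and hence the
orders $|G_q|$ are unbounded.
\end{proof}

\appendix

\section{Details of two constructions}\label{app A}

\begin{proof}[Proof of Lemma \ref{lem glue}]
In $\gC\ltimes Y$, put $\delta(a)=a\,\varepsilon(a)^{-1}$ for $a\in A$. By (C2),
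$\delta(a)$ centralizes $Y$. Hence
\[
\delta(a)\delta(b)=a\,\delta(b)\,\varepsilon(a)^{-1}=\delta(ab).
\]
By (C1), $\delta(a)^g=\delta(a^g)$ for $g\in\gC$. So $\delta(A)$ is a normal
subgroup, and we put $\widehat G=(\gC\ltimes Y)/\delta(A)$. Elements $g\in\gC$ and
$y\in Y$ have the same image in $\widehat G$ if and only if $g\in A$ and
$y=\varepsilon(g)$. Since $\varepsilon$ is injective, $\gC$ and $Y$ embed in
$\widehat G$, and (1) holds. In (2), the equivariance condition makes
$gy\mapsto f(g)\tilde f(y)$ a homomorphism on $\gC\ltimes Y$. It is trivial on
$\delta(A)$ because the two maps agree on $A$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem R}]
Let $\widetilde R$ be the group with the generators of $R$ and only the relations
(R1). It is the free nilpotent group of class $2$ on these generators, modulo the
$p$-th powers of commutators. So $\widetilde R/\widetilde R'$ is free abelian of
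rank $m+2$. The group $\widetilde R'$ is elementary abelian, with a basis
consisting of one commutator for each unordered pair of distinct generators. Also,
$p$-th powers are central in $\widetilde R$.

The relators (R2) and (R3) therefore generate a central subgroup $C$, and
$R=\widetilde R/C$. The images of the relators (R3) in $\widetilde R/\widetilde R'$
are $p^2$ times the basis vectors, so they are linearly independent. Hence
$R/R'\cong(\zz/p^2)^{m+2}$, and $C\cap\widetilde R'$ is generated by the relators
(R2). This gives (1) and (2).

In particular, the commutators of the pairs of generators not occurring in (R2)
form a basis of $R'$, and this basis is non-empty. For a member $c$ of it, let
$Q_c$ be the quotient of $R$ by the subgroup generated by all the other members.
The kernels of the maps $R\to Q_c$ have trivial intersection. The center of $Q_c$
contains $\Phi(Q_c)$ and all but two of the generators, so its index is at most
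$p^2$. This gives (3).
\end{proof}

\section{Targets of Fitting length two}\label{app B}

\begin{proof}[Proof of Proposition \ref{prop metanil}]
Put $P=\gvp(\gC)$, and let $N$ be the last term of the lower central series of
$G$. By hypothesis $N$ is nilpotent.

Suppose that $PN\ne G$. As $G/N$ is nilpotent, $PN$ lies in a normal subgroup of
prime index $\ell$. Since $G$ has a subgroup of order $\ell$, it then has a
non-trivial endomorphism that is trivial on $P$. This contradicts the injectivity
in Definition \ref{def local}. So $G=PN$.

It follows that $G/O_{p'}(N)$ is a $p$-group. Hence $N=O_{p'}(N)$ and
$G=P\ltimes N$. Suppose that $P$ does not centralize $N$, and choose $h\in P$ whose
image in $P/C_P(N)$ is non-trivial and central. Then $xy\mapsto xy^h$, for $x\in P$
and $y\in N$, is a non-identity automorphism of $G$ fixing $P$ pointwise. This
again contradicts the injectivity. So $G=P\times N$ is nilpotent. Therefore $N=1$
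and $G=P$.
\end{proof}

\end{document}
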